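\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The dimension of an analytic amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Draisma--Rau--Yuen formula for the dimension of an amoeba to
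all irreducible analytic sets in a complex Lie group, modulo any commutative
real subgroup. In general, the minimising subgroup has to move with the
point. It can be kept fixed for subvarieties of semiabelian varieties and for
zero sets of exponential sums, and we find the exact range of dimensions in
which it can be kept fixed for analytic subsets of a torus. We also determine
the compact subgroups of linear algebraic groups for which the formula holds.
\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{amoeba} $\cA(X)$ of a set $X\subseteq(\CC^*)^n$ is its image under
$\Log(z)=(\log|z_1|,\dots,\log|z_n|)$, the quotient map by $(S^1)^n$. Nisse
and Sottile \cite{NS} asked for its dimension. For an irreducible, closed
algebraic subvariety $X$, Draisma, Rau and Yuen \cite{DRY} proved that
\begin{equation}\label{eq:DRY}
\dim_\RR\cA(X)=\min\{2\dim\overline{XS}-\dim S\mid
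S\subseteq(\CC^*)^n\text{ a subtorus}\}.
\end{equation}
Here and below, $\dim$ without a subscript is complex dimension. We will
remove three hypotheses: that $X$ is algebraic, that the ambient group is a
torus, and that one divides by its maximal compact subgroup.

So let $G$ be a complex Lie group and $H$ a connected real Lie subgroup. Let
$X$ be an irreducible \emph{analytic set} in $G$, by which we mean a closed
complex-analytic subset of an open subset of $G$, and put $d:=\dim X$. The
letter $S$ always denotes a connected complex Lie subgroup. Subgroups need
not be closed, and $\fg,\fh,\fs$ are the Lie algebras of $G,H,S$. For $x$ in
the nonsingular locus $X_\ns$ we set
\[ L_x:=x^{-1}T_xX\subseteq\fg,\qquad a_x:=\dim_\RR(L_x+\fh)/\fh . \]
The amoeba $\cA_H(X)$ is the image of $X$ in $G/H$. Dimensions of images are
understood as generic ranks:
\[ \dim_\RR\cA_H(X):=\max_x a_x,\qquad \dim XS:=\max_x\dim(L_x+\fs). \]
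By analyticity, both maxima are attained on dense open sets. If $H$ is
closed, the first is the Hausdorff dimension of $\cA_H(X)$, as one sees on a
resolution of $X$. If $X$ and $S$ are algebraic, the second is the dimension
of the Zariski closure $\overline{XS}$. The direct analogue of \eqref{eq:DRY}
is the \emph{fixed formula}
\begin{equation}\label{eq:F}\tag{F}
\dim_\RR\cA_H(X)=\min_S\{2\dim XS-\dim_\RR(\fs\cap\fh)\}.
\end{equation}

The next two examples will turn out to violate \eqref{eq:F}. They are written
in logarithmic coordinates on $(\CC^*)^n$, in which $\Log$ becomes the real
part $\Re$ and $\fh=i\RR^n$.

\begin{ex}[symmetric matrices of rank one]\label{ex:Ver}
Identify $\CC^6$ with the symmetric $3\times3$ matrices and consider the
threefold $Y_1:=\{vv^T\mid v\in\CC^3\}$. For $v=p+iq$ we have
$\Re(vv^T)=pp^T-qq^T$. So $\Re Y_1$ consists of singular matrices and contains
all indefinite ones of rank two; it has dimension $5$. Note that a general
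point $vv^T$ lies in the three-dimensional space of symmetric matrices with
columns in $\langle p,q\rangle$. This space is defined over $\RR$, and it
meets $Y_1$ in a surface.
\end{ex}

\begin{ex}[matrices of square zero]\label{ex:Nil}
Identify $\CC^8$ with $\mathfrak{sl}_3(\CC)$ so that $\RR^8$ is the space of
traceless Hermitian matrices, and consider the fourfold
$Y_2:=\{vw^*\mid v,w\in\CC^3,\ w^*v=0\}$. For $y=vw^*$, the matrix
$2\Re y=y+y^*$ has the eigenvalues $0,\pm|v||w|$. Hence $\Re$ is proper on
$Y_2$. By unitary invariance, $\Re Y_2$ is the hypersurface $\det=0$ in
$\RR^8$, of dimension $7$. Again a general point lies in a three-dimensional
space that is defined over $\RR$ and meets $Y_2$ in a surface, namely
$\mathfrak{sl}(\langle v,w\rangle)$.
\end{ex}

In both examples a subgroup explains the loss of one dimension, but the
subgroup depends on the point. Our main result is that allowing this
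dependence gives a correct formula for every $X$. Define
\[ \mu_x(S):=2\bigl(\dim X+\dim S-\dim_x(X\cap xS)\bigr)
-\dim_\RR(\fs\cap\fh), \]
where $X\cap xS$ is the germ at $x$ obtained from a small neighbourhood of
$1$ in the Lie group $S$.

\begin{thm}\label{thm:Main}
Let $G$ be a complex Lie group, $H$ a connected commutative real Lie
subgroup, and $X$ an irreducible analytic set in $G$. Then the \emph{moving
formula}
\begin{equation}\label{eq:M}\tag{M}
\dim_\RR\cA_H(X)=\min_S\mu_x(S)
\end{equation}
holds for all $x$ in a dense open subset of $X$.
\end{thm}

For instance, the ordinary amoeba of an irreducible analytic set $X$ in
$(\CC^*)^n$ has dimension less than $2d$ if and only if for general $x\in X$
there is a subspace $R\subseteq\RR^n$ such that $x\exp(\CC R)$ meets $X$ at
$x$ in dimension greater than $\frac12\dim_\RR R$. Here the restriction to
subgroups $\exp(\CC R)$ is justified by part (3) of the next lemma, which also
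gives the inequality $\leq$ in both formulas. We write
\[ \tau_x(S):=2\dim(L_x+\fs)-\dim_\RR(\fs\cap\fh). \]

\begin{lm}\label{lm:Easy}
For arbitrary $H$ and $S$ and all $x\in X_\ns$ we have
$a_x\leq\tau_x(S)\leq\mu_x(S)$. Moreover:
\begin{enumerate}
\item If $a_x=\tau_x(S)$, then $L_x\cap\fh\subseteq\fs\subseteq L_x+\fh$.
\item If $\tau_x(S)=\mu_x(S)$, then $X\cap xS$ is smooth at $x$, with tangent
space $x(L_x\cap\fs)$. This equality holds whenever $\dim(L_x+\fs)=\dim XS$.
\item Neither $\tau_x$ nor $\mu_x$ increases if $S$ is replaced by a subgroup
$S'\subseteq S$ with $\fs'\cap\fh=\fs\cap\fh$.
\end{enumerate}
\end{lm}

\begin{proof}
The first inequality and (1) follow from
\[ a_x\leq\dim_\RR(L_x+\fs+\fh)/\fh
=2\dim(L_x+\fs)-\dim_\RR((L_x+\fs)\cap\fh)\leq\tau_x(S). \]
By the implicit function theorem, $X\cap xS$ lies in a submanifold with
tangent space $x(L_x\cap\fs)$ at $x$. This gives the second inequality, and in
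case of equality the two germs coincide. If $\dim(L_x+\fs)$ is maximal, then
equality follows from the constant rank theorem for the local projection of
$X$ along the cosets of $S$. For (3), passing to $S'$ lowers
$\dim_x(X\cap xS)$ by at most $\dim S-\dim S'$.
\end{proof}

For the opposite inequality, we show in Section~\ref{sec:Gauss} that the
fibres of the Gauss map $x\mapsto L_x+\fh$ are complex and generate optimal
subgroups. In Section~\ref{sec:Proofs} we deduce Theorem~\ref{thm:Main} and
three further results. The first gives classes in which the subgroup does not
have to move. Each of its cases contains \eqref{eq:DRY}, which is not used in
the proof.

\begin{thm}\label{thm:Fixed}
Formula \eqref{eq:F} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a closed algebraic subvariety of a semiabelian variety $G$,
and $H$ is arbitrary. The minimum is attained in a finite set of algebraic
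subgroups that depends on $X$ but not on $H$.
\item[(b)] $X$ is a closed algebraic subvariety of any algebraic group $G$,
and $H$ is compact and commutative. The minimum is attained by the Zariski
closure of a closed connected subgroup of $H$.
\item[(c)] $X$ is an irreducible component of the zero set in $G=\CC^n$ of a
system of exponential sums $\sum_{j=1}^Nc_je^{\ell_j(z)}$, and $H$ is
arbitrary. Here the $c_j$ are constants and the $\ell_j$ are complex linear
forms that span the dual space. The minimum is attained by a subspace cut out
by rational linear combinations of the $\ell_j$.
\end{enumerate}
\end{thm}

The second says exactly in which dimensions \eqref{eq:F} holds for ordinary
amoebas of analytic sets. The \emph{type} of $X\subseteq(\CC^*)^n$ is the
triple $(n,d,a)$, where $a:=\dim_\RR\cA(X)$. We always have
$d\leq a\leq\min\{n,2d\}$.

\begin{thm}\label{thm:Range}
Let $G=(\CC^*)^n$ and $H=(S^1)^n$, and fix integers $d\leq a\leq\min\{n,2d\}$.
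Consider these statements about irreducible analytic sets $X$ of type
$(n,d,a)$.
\begin{enumerate}
\item[$(\mathrm P_0)$] Every closed $X$ satisfies \eqref{eq:F}, with the
minimum attained by a subtorus.
\item[$(\mathrm P_1)$] Every $X$ satisfies \eqref{eq:F}.
\item[$(\mathrm P_2)$] Every closed $X$ satisfies \eqref{eq:F}.
\end{enumerate}
Then $(\mathrm P_k)$ is true if and only if $a\leq d+k$ or $a=\min\{n,2d\}$.
\end{thm}

In particular, \eqref{eq:F} holds for all irreducible closed analytic
subvarieties with $d\leq3$ or $n\leq7$, and it fails for a closed fourfold in
$(\CC^*)^8$.

The third shows that, for compact subgroups of linear groups, commutativity
can be relaxed in only one way.

\begin{thm}\label{thm:Groups}
For a compact connected subgroup $H$ of a linear algebraic group $G$, the
following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is commutative or isomorphic to $\mathrm{SU}(2)$ or
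$\mathrm{SO}(3)$.
\item[(ii)] Every irreducible closed algebraic subvariety of $G$ satisfies
\eqref{eq:F}, with the minimum attained by an algebraic subgroup.
\item[(iii)] Every irreducible analytic set in $G$ satisfies \eqref{eq:M} on a
dense open subset.
\end{enumerate}
If \textup{(i)} fails, then both formulas already fail for an algebraic
surface.
\end{thm}

Thus, for a connected reductive group modulo a maximal compact subgroup, the
analogue of \eqref{eq:DRY} holds precisely for tori, $\mathrm{SL}_2$ and
$\mathrm{PSL}_2$.

\subsection*{Earlier work}
For linear spaces, \eqref{eq:DRY} was sharpened to a matroid formula by
Draisma, Eggleston, Pendavingh, Rau and Yuen \cite{DEPRY}, whose proof, like
ours, differentiates the tangent map. Antolini, Dewar and Tanigawa \cite{ADT}
reproved that formula using Hadamard products. Madani and Nisse \cite{MN}
study the volume of amoebas of generic analytic varieties. Amoebas of
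exponential sums go back to Favorov \cite{Fav}, who takes the closure of the
image; we do not. When $\fh$ is a \emph{complex} subspace,
Theorem~\ref{thm:Fixed}(a) is a known consequence of Ax's theorem \cite{Ax72}
and its uniform version \cite{Kir}; compare \cite[Section 3]{Gal}.
Non-commutative amoebas were introduced, for $\mathrm{PSL}_2$, by Mikhalkin and
Shkolnikov \cite{MS}, and our treatment of $\mathrm{SU}(2)$ and
$\mathrm{SO}(3)$ adapts their argument for curves.

Our method draws on the classical theory of Gauss fibres and their focal loci
\cite{GH}, on contact loci of defective secant varieties \cite{CC}, and on the
relative nullity of real K\"ahler submanifolds \cite{DG}.
Example~\ref{ex:Ver} is a real form of the secant defect of the Veronese
surface.

\section{In search of an optimal subgroup}\label{sec:Gauss}

In this section $G=\fg$ is a complex vector space, written additively, $\fh$
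is any real subspace, and $L_x=T_xX$. Via the exponential map, the results
apply locally in every commutative group.

\subsection*{Fibres of the Gauss map}
Let $X^\circ\subseteq X_\ns$ be the dense open set of points at which $a_x$ is
maximal and near which the map $\gamma:x\mapsto L_x+\fh$ to the real
Grassmannian has constant rank. Each point of $X^\circ$ has arbitrarily small
neighbourhoods $U$ with smooth real coordinates $(b,w)$, ranging over a
product of balls, such that $\gamma(b,w)=P_b$ for an embedding
$b\mapsto P_b$. We call such a $U$ a \emph{box}, and we write $W_b\subseteq U$
for the fibre over $b$. A subscript $j$ or $k$ on a function of $(b,w)$
denotes the derivative with respect to $b_j$ or $b_k$.

A \emph{conormal field} is a smooth family $\nu(b)$ of real-linear forms
$\fg\to\RR$ such that $\nu(b)$ vanishes on $P_b$. Define
\[ F_b:=\{p\in P_b\mid \nu_j(b)(p)=0
\text{ for all $j$ and all conormal fields $\nu$}\}. \]

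\begin{prop}\label{prop:Gauss}
Let $U$ be a box and let $x\in W_b$.
\begin{enumerate}
\item The fibre $W_b$ is a complex submanifold, and it equals
$\{y\in U\mid L_y\subseteq P_b\cap iP_b\}$.
\item We have $F_b\cap L_x=T_xW_b$ and $F_b=T_xW_b+\fh$.
\item The complex subspace $\fs_b:=\sum_{y\in W_b}T_yW_b$ satisfies
$\tau_x(\fs_b)=\mu_x(\fs_b)=a_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\II:L_x\times L_x\to\fg/L_x$ be the second fundamental form, that is, the
second derivative modulo $L_x$ of a local holomorphic parametrisation of $X$.
It is symmetric and complex bilinear. Since $\II(iu,v)=\II(u,iv)$, the space
\[ N:=\{u\in L_x\mid \II(u,L_x)\subseteq P_b/L_x\} \]
is a complex subspace of $L_x$.

A conormal field $\nu$, regarded as a function on $U$, annihilates $\fh$ and
all vector fields tangent to $X$. Differentiating in a direction $u\in L_x$,
we get
\begin{equation}\label{eq:II}
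(\partial_u\nu)(\fh)=0,\qquad
(\partial_u\nu)(v)=-\nu(\II(u,v))\quad\text{for }v\in L_x.
\end{equation}
Now $d_x\gamma(u)=0$ if and only if $\partial_u\nu$ vanishes on $P_b=L_x+\fh$
for all $\nu$. By \eqref{eq:II} this means that $u\in N$. So $T_xW_b=N$. Thus
all tangent spaces of $W_b$ are complex, and $W_b$ is a complex submanifold.
As $a_y$ is constant on $U$, the condition $\gamma(y)=P_b$ is equivalent to
$L_y\subseteq P_b$. This proves (1), since $L_y$ is complex.

By \eqref{eq:II}, the space $F_b$ contains $\fh$, and a vector $v\in L_x$ lies
in $F_b$ if and only if $\II(L_x,v)\subseteq P_b/L_x$. The symmetry of $\II$
therefore gives $F_b\cap L_x=N$. From $\fh\subseteq F_b\subseteq L_x+\fh$ we
then obtain $F_b=N+\fh$, which proves (2).

The space $F_b$ depends only on $b$, and (2) holds at every point of $W_b$.
Hence $\fs_b+\fh=F_b$. Put $c:=d-\dim W_b$, so that
$\dim_\RR P_b/F_b=\dim_\RR L_x/N=2c$. Since $W_b$ is connected, it lies in
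$x+\fs_b$. Therefore
\[ \mu_x(\fs_b)\leq 2c+2\dim\fs_b-\dim_\RR(\fs_b\cap\fh)
=\dim_\RR P_b/F_b+\dim_\RR F_b/\fh=a_x, \]
and Lemma~\ref{lm:Easy} yields (3).
\end{proof}

\subsection*{Fibres of codimension one}
For Theorem~\ref{thm:Range} we need more information when $\fg=\CC^n$ and
$\fh=i\RR^n$. On a box, write $a=a_x$ and $c=d-\dim W_b$. Then
$P_b=V_b\oplus i\RR^n$ and $F_b=R_b\oplus i\RR^n$ for smoothly varying
subspaces $R_b\subseteq V_b\subseteq\RR^n$ of dimensions $a-2c$ and $a$. The
largest complex subspace of $F_b$ is $\CC R_b$. So by
Proposition~\ref{prop:Gauss}(2), the fibre $W_b$ lies in a translate $A_b$ of
$\CC R_b$, and $L_x\cap\CC R_b=T_xW_b$ for $x\in W_b$. Consequently,
\begin{equation}\label{eq:codim}
\dim A_b-\dim W_b=a-d-c,\qquad \tau_x(\CC R_b)=2c+\dim_\RR R_b=a.
\end{equation}
We write $\mathrm{Sym}_2$ for the space of symmetric $2\times2$ matrices.

\begin{prop}\label{prop:Focal}
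Suppose that $c=1$. After passing to a smaller box, either $R_b$ is constant,
or there are affine maps $q_b:A_b\to\mathrm{Sym}_2(\CC)$, depending smoothly on
$b$, with the following properties.
\begin{enumerate}
\item The linear part of $q_b$ is the complexification of a linear map
$C_b:R_b\to\mathrm{Sym}_2(\RR)$.
\item For each $x\in W_b$ we have $q_b(x)=\lambda\lambda^T$, where
$\lambda=\alpha+i\beta$ for some basis $\alpha,\beta$ of $\RR^2$.
\item The polynomial $\det q_b$ vanishes on $W_b$ but not on all of $A_b$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $b=(b_1,b_2)$. Every conormal field has the form $\Re\omega$, where
$\omega(b)$ is a complex-linear form with real coefficients that vanishes on
$\CC V_b\supseteq L_x$. Since $T_xW_b\neq L_x$, after shrinking the box we can
choose $\omega$ such that $\omega\circ\II\neq0$ at each of its points. The form
$\omega(b)$ takes a constant value $h(b)$ on $W_b$. Put
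$f(b,z):=\omega(b)(z)-h(b)$ and
\[ q_b(z):=(f_{jk}(b,z))_{j,k}. \]
Then (1) holds, with $C_b(r)=(\omega_{jk}(r))_{j,k}$.

Let $x=x(b,w)$ be the parametrisation of the box. We have $f(b,x)=0$ and
$\omega(x_j)=0$, hence $f_j(b,x)=0$. Differentiating the last two identities
gives
\[ q_b(x)_{jk}=-\omega_j(x_k)=\omega(x_{jk})=\omega(\II(x_j,x_k)). \]
The nonzero complex bilinear form $\omega\circ\II$ factors through the complex
line $L_x/T_xW_b$, so it is the square of a linear coordinate on that line. The
vectors $x_1,x_2$ form a real basis of the line, and (2) follows.

The matrix $(-\omega_j(\Re x_k))_{j,k}=\alpha\alpha^T-\beta\beta^T$ is
invertible, so $\omega_1,\omega_2$ are independent on $V_b$. They vanish on
$R_b$, which has codimension two in $V_b$, and hence they cut it out. Let
$r(b)\in R_b$ be a smooth section. For each conormal field $\nu$, the
identities $\nu(r)=\nu_k(r)=0$ give $\nu(r_k)=0$. So $r_k\in V_b$. Furthermore,
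$\omega_j(r)=0$ gives $\omega_j(r_k)=-C_b(r)_{jk}$. Thus, if $C_b=0$ for all
$b$, then $r_k\in R_b$ for all sections $r$, and $R_b$ is constant.

Otherwise, shrink the box so that $C_b\neq0$ for all $b$, and let $M\neq0$ be in
the image of $C_b$. If $\det q_b$ vanished on $A_b$, then
$\det(\lambda\lambda^T+tM)=0$ for all $t$. This forces $\det M=0$, so that
$M=\pm mm^T$ with $0\neq m\in\RR^2$. But then the determinant equals
$\pm t\det(\lambda,m)^2$, and $\det(\lambda,m)\neq0$ because $\lambda$ is not
proportional to a real vector. This contradiction proves (3).
\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The complex subalgebra $\fc:=\fh+i\fh$ is commutative. Choose a linear
complement $\mathfrak m$ to it in $\fg$. Near any point $x_0\in X_\ns$, the
chart $(u,z)\mapsto x_0\exp(u)\exp(z)$ identifies $G$ with an open subset of
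$E:=\mathfrak m\oplus\fc$. It turns right multiplication by $\exp(z')$, for
small $z'\in\fc$, into translation by $z'$. So $a_x$, and $\mu_x(S)$ for
$\fs\subseteq\fc$, may be computed in the vector group $E$.

For $x$ in a dense open subset of this piece of $X$, the number $a_x$ is
maximal and Proposition~\ref{prop:Gauss} gives a subspace $\fs_b\subseteq E$
with $\mu_x(\fs_b)=a_x$. By Lemma~\ref{lm:Easy}(3), applied in $E$, the same
holds for $\fs_b\cap\fc$, and this is a subalgebra of $\fg$. By
Lemma~\ref{lm:Easy}, applied in $G$, no subgroup gives a smaller value.
\end{proof}

\subsection*{Fixing the subgroup}
As in \cite{DRY}, we pass from a moving subgroup to a fixed one by
countability.

\begin{lm}\label{lm:Baire}
Let $\cS$ be a countable set of subgroups. Suppose that for each $x$ in a
nonempty open subset of $X_\ns$ there is an $S\in\cS$ with
$\tau_x(S)=\dim_\RR\cA_H(X)$. Then \eqref{eq:F} holds, and the minimum is
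attained in $\cS$.
\end{lm}

\begin{proof}
By Baire's theorem, one of these points $x$ satisfies $\dim(L_x+\fs)=\dim XS$
for all $S\in\cS$. This gives $\geq$, and Lemma~\ref{lm:Easy} gives $\leq$.
\end{proof}

The following facts are standard. We include the short proofs.

\begin{lm}\label{lm:Generate}
Let $G$ be a commutative algebraic group.
\begin{enumerate}
\item For each irreducible, locally closed subvariety $W\subseteq G$, the space
$\sum_{w\in W_\ns}w^{-1}T_wW$ is the Lie algebra of a connected algebraic
subgroup $S_W$. It suffices to sum over a nonempty Euclidean-open subset of
$W_\ns$.
\item Let $G$ be semiabelian, let $B$ be a variety, and let
$\mathcal W\subseteq G\times B$ be Zariski locally closed. Then the irreducible
components $W$ of the fibres of $\mathcal W\to B$ give only finitely many
groups $S_W$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Translate so that $1\in W_\ns$. By \cite[Proposition 2.2]{Bor}, the group
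$S_W$ generated by $W_\ns$ is closed and connected, and it is the image of a
map $(w_1,\dots,w_m)\mapsto w_1^{\pm1}\cdots w_m^{\pm1}$ on $W_\ns^m$. Its Lie
algebra contains the sum, and by generic smoothness it is contained in the sum.
The last claim follows from Zariski density.

(2) The Lie algebra of a connected algebraic subgroup of $G$ is spanned by
finitely many elements of the countable group $\ker(\exp)$. So there are only
countably many such subgroups. Choose a smooth irreducible Zariski-open set
$\emptyset\neq\mathcal U\subseteq\mathcal W$ on which the map to $B$ has
constant rank and the kernel of its derivative has a frame of regular vector
fields $\xi^1,\dots,\xi^m$. Translation to the identity turns these into
functions $\mathcal U\to\fg$. If $W$ passes through $u\in\mathcal U$, then by
Taylor expansion the Lie algebra of $S_W$ is spanned by the values at $u$ of
these functions and of their iterated derivatives along the $\xi^j$. After
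shrinking $\mathcal U$, this span has constant dimension and defines a morphism
from $\mathcal U$ to a Grassmannian. Its image is countable, so it is constant.
The components that miss $\mathcal U$ are components of fibres of
$\mathcal W\setminus\mathcal U$, and we conclude by Noetherian induction.
\end{proof}

For exponential sums we need Ax's theorem \cite[Theorem 3]{Ax71}: if
$f^1,\dots,f^r$ are holomorphic functions on a connected complex manifold that
are $\QQ$-linearly independent modulo constants, then the transcendence degree
of $\CC(f^1,\dots,f^r,e^{f^1},\dots,e^{f^r})$ over $\CC$ is at least $r$ plus
the generic rank of the map $(f^1,\dots,f^r)$.

\begin{proof}[Proof of Theorem~\ref{thm:Fixed}]
First let $X$ be a subvariety of a commutative algebraic group. The pairs
$(y,Q)$ with $y\in X_\ns$ and $Q$ a complex subspace of $\fg$ containing $L_y$
form an algebraic family over a union of Grassmannians. Take a box, in
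exponential coordinates. By Proposition~\ref{prop:Gauss}(1), the connected
manifold $W_b$ is open in the fibre over $Q=P_b\cap iP_b$, hence open in an
irreducible component $W$ of that fibre. So $\fs_b$ is the Lie algebra of
$S_W$, and $\tau_x(S_W)=\dim_\RR\cA_H(X)$ for $x\in W_b$.

(a) The family just described does not depend on $H$. So the claim follows from
Lemmas~\ref{lm:Generate}(2) and~\ref{lm:Baire}.

(b) Let $\cS$ be the set of Zariski closures of closed connected subgroups of
the compact torus $H$. It is countable. If $G$ is commutative, replace $S_W$ by
the Zariski closure of the identity component of $S_W\cap H$, and apply
Lemmas~\ref{lm:Easy}(3) and~\ref{lm:Baire}.

In general, let $C\in\cS$ be the Zariski closure of $H$. It is commutative;
write $\fc$ for its Lie algebra. Choose $x\in X_\ns$ with
$\dim(L_x+\fs)=\dim XS$ for all $S\in\cS$, and put $e:=\dim XC-\dim C$. By
Lemma~\ref{lm:Easy}(2), the variety $x^{-1}X\cap C$ is smooth of dimension
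$d-e$ at its points $g$ near $1$, with tangent spaces $g(L_{xg}\cap\fc)$. Let
$X'$ be its component through $1$. Since $\fh\subseteq\fc$, the number $a_{xg}$
exceeds the corresponding number for $X'$ at $g$ by $2e$. So the commutative
case gives an $S\in\cS$ with
\[ \dim_\RR\cA_H(X)\geq2e+\dim_\RR\cA_H(X')
=2(e+\dim X'S)-\dim_\RR(\fs\cap\fh). \]
This suffices, because
$\dim XS=e+\dim((L_x\cap\fc)+\fs)\leq e+\dim X'S$.

(c) Use the $\ell_j$ to identify $\CC^n$ with a subspace $\fl\subseteq\CC^N$.
The Zariski closure $Z$ of $\exp(X)$ in $(\CC^*)^N$ is irreducible, and $X$ is
a component of $\fl\cap\exp^{-1}(Z)$. Let $Z^\circ\subseteq Z_\ns$ be the
Zariski-open set on which $K_z:=\fl\cap z^{-1}T_zZ$ has minimal dimension. By
the constant rank theorem, $\fl\cap\exp^{-1}(Z^\circ)$ is a manifold with
tangent space $K_{\exp(y)}$ at $y$. It meets $X$, so we can choose a box of $X$
that is open in this manifold. Let $x\in W_b$, and let $Z'$ be the Zariski
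closure of $\exp(W_b)$, which is irreducible. The condition
$K_z\subseteq P_b\cap iP_b$ is Zariski-closed on $Z^\circ$. Hence, by
Proposition~\ref{prop:Gauss}(1), the fibre $W_b$ coincides near $x$ with
$\fl\cap\exp^{-1}(Z')$.

Let $\fr\subseteq\CC^N$ be the smallest subspace defined over $\QQ$ that
contains $\fs_b$. Near $x$, the set $\exp^{-1}(Z')$ lies in $x+\fr$.
Intersecting with $\fl$ inside this affine space, we find
\[ \dim W_b\geq\dim Z'+\dim(\fl\cap\fr)-\dim\fr. \]
Choose coordinate functions on $\CC^N$ that restrict to a basis of the dual of
$\fr$. By the minimality of $\fr$, they are $\QQ$-linearly independent modulo
constants on $W_b$. Since $W_b\subseteq x+\fs_b$, Ax's theorem gives
\[ \dim\fs_b+\dim Z'\geq\dim\fr+\dim W_b. \]
Together, these inequalities show that the inclusion
$\fs_b\subseteq\fl\cap\fr$ is an equality. There are countably many spaces
$\fl\cap\fr$, so Lemma~\ref{lm:Baire} applies.
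\end{proof}

\subsection*{Analytic subsets of a torus}
Closedness will be used through the following observation.

\begin{lm}\label{lm:Closed}
Let $X\subseteq(\CC^*)^n$ be closed, let $R\subseteq\RR^n$ be a subspace, and
let $T$ be the smallest subtorus whose Lie algebra contains $R$. If
$x\exp(\CC R)\subseteq X$, then $xT\subseteq X$.
\end{lm}

\begin{proof}
By Kronecker's theorem, $\exp(iR)$ is dense in $T\cap(S^1)^n$. No proper closed
analytic subset of $T$ contains this real form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Range}]
We first prove sufficiency. If $a=2d$ or $a=n$, take $S=\{1\}$ or $S=G$,
respectively. Otherwise choose a box $U$, in logarithmic coordinates. By
\eqref{eq:codim} we have $c\leq a-d$. If $R_b$ is constant on some box, then
\eqref{eq:F} holds by \eqref{eq:codim} and Lemma~\ref{lm:Baire}. This includes
the case $c=0$.

\emph{Statement $(\mathrm P_0)$.} If $a=d$, then $c=0$ and $U$ is open in
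$A_b$. As $X$ is closed, it contains $\exp(A_b)$ by the identity theorem. By
Lemma~\ref{lm:Closed} it contains a coset of a subtorus $T$ of dimension at
least $d$. So $X$ equals this coset, and we take $S=T$.

\emph{Statement $(\mathrm P_1)$.} If $a\leq d+1$, the only remaining case is
$c=1=a-d$. Then $W_b$ is open in $A_b$. This excludes property (3) in
Proposition~\ref{prop:Focal}, so $R_b$ is constant on a smaller box.

\emph{Statement $(\mathrm P_2)$.} We may assume that $a=d+2<2d$, so that
$d\geq3$, and we use induction on $n$. If $X$ is stable under a nontrivial
subtorus $T$, then $G=T\times G'$ and $X=T\times X'$. The difference $a-d$ is
the same for $X'$, and if $S'$ attains \eqref{eq:F} for $X'$, then $T\times S'$
does so for $X$. So assume that there is no such $T$, and that $R_b$ is not
constant on any box. We derive a contradiction.

Call $x\in U$ \emph{ruled} if $\exp(x+\CC v)\subseteq X$ for some nonzero
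$v\in\RR^n$. For each of the countably many nontrivial subtori $T$, the set
$\{y\in X\mid yT\subseteq X\}$ is a proper closed analytic subset of $X$. By
Lemma~\ref{lm:Closed} and Baire's theorem, every box therefore contains a point
that is not ruled.

If $c=2$, then $W_b$ is open in $A_b$, which has dimension $d-2>0$. So
$\exp(A_b)\subseteq X$ and every point is ruled, which is impossible. Hence
$c=1$, the space $A_b$ has dimension $d$, and $W_b$ is a hypersurface in it.
Take $q_b$ from Proposition~\ref{prop:Focal}. Then $W_b$ lies in an irreducible
component $D_b$ of $\{\det q_b=0\}$ of the same dimension, and
$\exp(D_b)\subseteq X$ by the identity theorem. This component is stable under
translation by $\CC\ker C_b$. So $C_b$ is injective when $W_b$ contains a point
that is not ruled, and after shrinking $U$ it is injective for all $b$. It
follows that $d=3$ and $a=5$, that $q_b$ is an isomorphism, and that $D_b$ is
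the whole irreducible cone $\{\det q_b=0\}$.

Let $x\in W_b$, with $\alpha,\beta$ as in Proposition~\ref{prop:Focal}(2). For
$t\in\RR$ put
\[ \lambda_t:=(\alpha\cosh t+\beta\sinh t)+i(\alpha\sinh t+\beta\cosh t). \]
The real part of $\lambda_t\lambda_t^T$ is constant, and its imaginary part is
\[ \sinh(2t)(\alpha\alpha^T+\beta\beta^T)
+\cosh(2t)(\alpha\beta^T+\beta\alpha^T). \]
Since $C_b$ is real, the points $q_b^{-1}(\lambda_t\lambda_t^T)\in D_b$ form a
branch of a hyperbola in $x+i\RR^n$. This branch meets each of its nontrivial
translates in finitely many points, so $\exp$ is injective on it outside a
countable set. Hence, for the invariant metric on $(\CC^*)^n$, the fibre of
$\Log|_X$ over each point of $\Re U$ has infinite length.

We may take $U$ bounded. Then $K:=X\cap\Log^{-1}(\overline{\Re U})$ is compact.
Analytic sets have locally finite volume \cite{Chi}, so the Hausdorff measure
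$\cH^6(K)$ is finite. Eilenberg's inequality for Lipschitz maps
\cite[2.10.25]{Fed} gives
\[ \int^*_{\RR^n}\cH^1(K\cap\Log^{-1}(y))\,d\cH^5(y)
\leq\mathrm{const}\cdot\cH^6(K)<\infty. \]
As $\cH^5(\Re U)>0$, this is the desired contradiction.

\emph{Necessity.} For $k=0,1,2$ we construct a set $X_k$ of type
$(2k+4,k+2,2k+3)$. In addition to $Y_1$ and $Y_2$ from Examples~\ref{ex:Ver}
and~\ref{ex:Nil}, consider
\[ Y_0:=\{z\in\CC^4\mid z_1^2+z_2^2+z_3^2=0,\ z_4=\sqrt2\,z_1\}. \]
For $(z_1,z_2,z_3)=p+iq$, the first equation says that $|p|=|q|$ and
$p\perp q$. So $\Re$ is proper on $Y_0$, with three-dimensional image. For
$k=0,2$ the map $\exp$ is thus proper on $Y_k$, and $X_k:=\exp(Y_k)$ is an
irreducible closed analytic set by Remmert's proper mapping theorem \cite{Chi}.
It is locally isomorphic to $Y_k$, via $\exp$, on a dense open set. Let $X_1$
be the image under $\exp$ of a small connected open piece of $(Y_1)_\ns$.

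The space $T_yY_k\cap i\RR^{2k+4}$ contains the following vectors.
\begin{itemize}
\item For $k=0$: the vector in the hyperplane $z_4=\sqrt2\,z_1$ whose first
three coordinates are the cross product $i\,p\times q$.
\item For $k=1$: the matrix $i(v\bar v^T+\bar vv^T)=2i(pp^T+qq^T)$.
\item For $k=2$: the matrix $i[y,y^*]=i(|w|^2vv^*-|v|^2ww^*)$, which is tangent
because $Y_2$ is stable under conjugation.
\end{itemize}
As $y$ ranges over $Y_k$, and hence by analyticity as it ranges over any
nonempty open subset, these vectors span $\CC^{2k+4}$ for $k=1,2$. For $k=0$
they span a hyperplane that is not defined over $\QQ$.

Now suppose that $d+k<a<\min\{n,2d\}$. The closed curve
$\Gamma:=\{(e^z,e^{iz})\mid z\in\CC\}$ has type $(2,1,2)$, and types add under
products. So
\[ X:=X_k\times(\CC^*)^{2d-a-1}\times\Gamma^{a-d-k-1}\times\{1\}^{n-a-1} \]
has type $(n,d,a)$. Suppose that $2\dim XS-\dim_\RR(\fs\cap\fh)=a$, where $S$
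is a subtorus if $k=0$. Then $a_x=\tau_x(S)$ on a dense open set, and there
$L_x\cap\fh\subseteq\fs\subseteq L_x+\fh$ by Lemma~\ref{lm:Easy}(1). The first
inclusion shows that $\fs\supseteq\CC^{2k+4}\times\{0\}$. The second then gives
$\dim_\RR\cA(X_k)=2k+4$, a contradiction.
\end{proof}

\subsection*{Non-commutative groups}

\begin{proof}[Proof of Theorem~\ref{thm:Groups}]
The group $H$ is unitary in a faithful representation of $G$, so
$\fh\cap i\fh=0$.

Assume (i). If $H$ is commutative, then (ii) and (iii) follow from
Theorems~\ref{thm:Fixed}(b) and~\ref{thm:Main}. Otherwise
$\fc:=\fh\oplus i\fh$ is the Lie algebra of a three-dimensional algebraic
subgroup $C$. We prove \eqref{eq:F} for every irreducible analytic set $X$. By
Lemma~\ref{lm:Easy}(2), this implies \eqref{eq:M} on a dense open subset.

On a connected dense open subset of $X_\ns$, the space $M_x:=L_x\cap\fc$ has
constant dimension $m\leq3$ and varies holomorphically. Let $\delta$ be the
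minimum of $\dim_\RR(M_x\cap\fh)$ on this subset, so that
$\dim_\RR\cA_H(X)=2d-\delta$. From $\max\{0,2m-3\}\leq\delta\leq m$ we get
$\delta\in\{0,2m-3,m\}$. In the first two cases, take $S=\{1\}$ and $S=C$,
respectively. If $\delta=m$, then the holomorphic map $x\mapsto M_x$ takes its
values in the real Grassmannian of $\fh$, which is totally real. So it has a
constant value $\fs$. The left-invariant vector fields from $\fs$ are tangent
to $X$, and so are their brackets. Hence $\fs$ is a subalgebra, and its group
$S$ satisfies $2\dim XS-\dim_\RR(\fs\cap\fh)=2d-m$. If $X$ is a closed
algebraic subvariety, then $S$ is the identity component of
$\{g\in C\mid Xg=X\}$, and so it is algebraic.

Now assume that (i) fails. Then $H$ is non-commutative of rank at least two. A
root subgroup and a circle in the kernel of that root give a homomorphism
$\mathrm{SU}(2)\times S^1\to H$ with finite kernel. It extends to an algebraic
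homomorphism $\varphi:\mathrm{SL}_2\times\CC^*\to G$. As $\fh\cap i\fh=0$, this
embeds $\fg_0:=\mathfrak{sl}_2\oplus\CC$ in $\fg$, with
$\fg_0\cap\fh=\mathfrak{su}_2\oplus i\RR$. Let $X$ be the image under the
finite map $\varphi$ of the surface
\[ \left\{\left(\begin{pmatrix}1&s\\t&1+st\end{pmatrix},s\right)
\;\middle|\; s\in\CC^*,\ t\in\CC\right\}. \]
On a dense open subset of $X$, the functions $s,t$ are local coordinates, and
there
\[ L_x=\left\{\left(\begin{pmatrix}-\eta s&\xi s-\eta s^2\\
\eta&\eta s\end{pmatrix},\xi\right)\;\middle|\;\xi,\eta\in\CC\right\}. \]
Such a vector lies in $\fh$ if and only if $\xi$ and $\eta s$ are imaginary and
$\xi s-\eta s^2=-\bar\eta$. So $L_x\cap\fh$ is the real line spanned by
\[ v(s):=i\left(\begin{pmatrix}-|s|^2&s\\ \bar s&|s|^2\end{pmatrix},
1+|s|^2\right), \]
and $a_x=3=\dim_\RR\cA_H(X)$ at all these points.

Suppose that $\mu_x(S)=3$ at one of them. By Lemma~\ref{lm:Easy}(2), the germ
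$W:=X\cap xS$ is smooth. Hence $\mu_y(S)=3=a_y$ for all $y\in W$ near $x$, and
Lemma~\ref{lm:Easy}(1),(2) give $v(s(y))\in L_y\cap\fs=y^{-1}T_yW$. So the
integral curve through $x$ of the vector field $y\mapsto y\,v(s(y))$ stays in
$W$ for small times. Along it we have $\dot s=i(1+|s|^2)s$. Therefore
$v(e^{i\theta}s(x))\in\fs$ for all small real $\theta$. Comparing the
coefficients of $e^{i\theta}$, $e^{-i\theta}$ and $1$, we see that $\fs$
contains both off-diagonal matrix units of $\mathfrak{sl}_2$ and a vector with
nonzero last coordinate. As $\fs$ is a subalgebra, it contains $\fg_0$. By
Lemma~\ref{lm:Easy}(1) we obtain $\fg_0\subseteq L_x+\fh$, so $a_x\geq4$, a
contradiction.

Thus \eqref{eq:M} fails on a dense open subset of $X$. By
Lemma~\ref{lm:Easy}(2), \eqref{eq:F} fails as well. So neither (ii) nor (iii)
holds.
\end{proof}

Theorem~\ref{thm:Groups} leaves non-compact, non-commutative subgroups aside.

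\begin{que}
For which real Lie algebras $\fh$ does \eqref{eq:M} hold at general points of
all irreducible analytic sets in a group with Lie algebra $\fh\otimes_\RR\CC$?
\end{que}

\begin{thebibliography}{DEPRY24}

\bibitem[ADT25]{ADT} D.~Antolini, S.~Dewar and S.~Tanigawa, \emph{Dilworth
truncations and Hadamard products of linear spaces}, arXiv:2508.04798.

\bibitem[Ax71]{Ax71} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93
(1971), 252--268.

\bibitem[Ax72]{Ax72} J.~Ax, \emph{Some topics in differential algebraic
geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. 94 (1972),
1195--1204.

\bibitem[Bor91]{Bor} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed.,
Springer, 1991.

\bibitem[CC02]{CC} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective
varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[Chi89]{Chi} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

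\bibitem[DG85]{DG} M.~Dajczer and D.~Gromoll, \emph{Real Kaehler submanifolds
and uniqueness of the Gauss map}, J. Differential Geom. 22 (1985), 13--28.

\bibitem[DEPRY24]{DEPRY} J.~Draisma, S.~Eggleston, R.~Pendavingh, J.~Rau and
C.~H.~Yuen, \emph{The amoeba dimension of a linear space}, Proc. Amer. Math.
Soc. 152 (2024), 2385--2401.

\bibitem[DRY20]{DRY} J.~Draisma, J.~Rau and C.~H.~Yuen, \emph{The dimension of
an amoeba}, Bull. Lond. Math. Soc. 52 (2020); arXiv:1812.08149.

\bibitem[Fav01]{Fav} S.~Favorov, \emph{Holomorphic almost periodic functions in
tube domains and their amoebas}, Comput. Methods Funct. Theory 1 (2001),
403--415.

\bibitem[Fed69]{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer,
1969.

\bibitem[Gal22]{Gal} F.~Gallinaro, \emph{Exponential sums equations and
tropical geometry}, arXiv:2203.13767.

\bibitem[GH79]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and
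local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.

\bibitem[Kir09]{Kir} J.~Kirby, \emph{The theory of the exponential differential
equations of semiabelian varieties}, Selecta Math. 15 (2009), 445--486.

\bibitem[MN11]{MN} F.~Madani and M.~Nisse, \emph{Analytic varieties with finite
volume amoebas are algebraic}, arXiv:1108.1444.

\bibitem[MS21]{MS} G.~Mikhalkin and M.~Shkolnikov, \emph{Non-commutative
amoebas}, arXiv:2102.09324.

\bibitem[NS22]{NS} M.~Nisse and F.~Sottile, \emph{Describing amoebas}, Pacific
J. Math. 317 (2022); arXiv:1805.00273.

\end{thebibliography}

\end{document}
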